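# A SHORT PROOF OF THE APPROXIMATION THEOREM IN CRITICAL SOBOLEV SPACES, AND HODGE SYSTEMS IN ALL DEGREES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $d\ge 2$, $1<p,q<\infty$ and $\alpha=d/p$. Extending a theorem of Bourgain and Brezis, Bousquet, Russ, Wang and Yung showed that every $f\in\dot F^{\alpha,p}_q(\mathbb R^d)$ can be approximated by a bounded element of the same space, with an error that is small in $\kappa<\min(p,d)$ prescribed directions. We give a short proof whose only tool is the scalar maximal theorem. At each scale we subtract from $f$ a sum of elongated bumps, each carrying the sign of the approximation built so far. Applied twice, the same construction gives bounded solutions of Hodge systems in $\dot F^{\alpha,p}_q$ in every degree $1\le l\le d-1$.

**Keywords:** Bourgain–Brezis approximation, critical Triebel–Lizorkin spaces, Hodge systems, maximal functions.

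## 1. INTRODUCTION

**1.1. The main result.** Throughout, $d\ge2$, $1<p<\infty$ and $\alpha=d/p$. For $1<q<\infty$, the Triebel–Lizorkin space $\dot F^{\alpha,p}_q(\mathbb R^d)$ does not embed into $L^\infty$. This scale contains $\dot W^{1,d}$, as well as the critical Sobolev spaces of higher and fractional order. Bourgain and Brezis [4, 5] discovered that a function of $\dot W^{1,d}$ is nevertheless close to a bounded one if one derivative is disregarded. Bousquet, Russ, Wang and Yung extended this to the whole scale.

**Theorem 1.1** ([7, Theorem 1.1]). *Let $1<q<\infty$ and let $\kappa$ be an integer with $1\le\kappa<\min(p,d)$. For each $\delta>0$ there is a constant $C_\delta$ with the following property. To every $f\in\dot F^{\alpha,p}_q(\mathbb R^d)$ there corresponds $F\in\dot F^{\alpha,p}_q\cap L^\infty(\mathbb R^d)$ with*

$$\sum_{i=1}^\kappa\|\partial_i(f-F)\|_{\dot F^{\alpha-1,p}_q}\le\delta\|f\|_{\dot F^{\alpha,p}_q},\qquad \|F\|_{L^\infty}+\|F\|_{\dot F^{\alpha,p}_q}\le C_\delta\|f\|_{\dot F^{\alpha,p}_q}.$$

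Our purpose is to give a short, self-contained proof of this theorem. The proof gives somewhat more (Proposition 3.1). It uses only the $\dot F^{\alpha,p}_\infty$ norm of $f$, it controls the error with $q=1$, and the constant in the $L^\infty$ bound is $O(\log(1/\delta))$ as $\delta\to0$.

A second application of the same construction yields the following result. Norms of forms are taken coefficientwise.

**Theorem 1.2.** *Let $1<q<\infty$ and $1\le l\le d-1$. For every $l$-form $\varphi$ with coefficients in $\dot F^{\alpha,p}_q$, there is an $l$-form $\psi$ with coefficients in $\dot F^{\alpha,p}_q\cap L^\infty$ such that $d\psi=d\varphi$ and*

$$\|\psi\|_{L^\infty}+\|\psi\|_{\dot F^{\alpha,p}_q}\lesssim\|d\varphi\|_{\dot F^{\alpha-1,p}_q}.$$

For $l>d-p$ this is [7, Theorem 1.2], and earlier cases are in [4, 5, 6]. Maz'ya [11] had treated $l=1$, $p=q=2$. Open Problem 1.3 of [7] asks whether the condition $\kappa<p$, and with it the condition $l>d-p$, can be dropped. Theorem 1.2 answers yes for Hodge systems, and Remark 7.1 answers no for the approximation theorem.

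Hodge systems in all degrees have recently been treated by duality, for restricted exponents:

1. Arsénio [2] obtained Theorem 1.2 for certain sequences of exponents, and then [3] for $1<p\le q\le2$.
2. The preprint of Dai, Deng, Shi, Wu and Yang [8] treats $q=2$ and $1<p<\infty$.

Both [3] and [8] build on Stolyarov's work [13] on Maz'ya's $\Phi$-inequalities. These results concern the Hodge problem rather than scalar approximation. To our knowledge, the proof in [7] has remained the only proof of Theorem 1.1. The lack of an elementary proof, already for $\dot W^{1,d}$, is noted in the survey [15].

**1.2. An overview of the strategy.** The constructions of [5, 7] start from the recursion

$$F_j=(1-\omega_j)F_{j-1}+\Delta_jf,$$

where $\omega_j$ majorizes the Littlewood–Paley piece $|\Delta_jf|$ and varies $2^\sigma$ times more slowly in the first $\kappa$ directions. The error is a sum of long products, which have to be differentiated. To carry this out, [7] splits $f$ into two parts with separate approximations, sorts the scales into residue classes, builds smooth majorants by $\ell^p$ convolution, and proves a logarithmic bound for shifted vector-valued maximal functions. None of these steps is needed here, because of two changes.

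The first change is to make the correction additive:

$$F_j=F_{j-1}+\Delta_jf-\sum_T \operatorname{sgn}\big(F_{j-1}(x_T)\big)\,\omega_T\,\zeta_T.$$

Here $T$ runs over a tiling by elongated boxes with centers $x_T$, $\zeta_T$ is a fixed bump fitted to $T$, and $\omega_T\ge0$ is a number. Wherever $F_{j-1}$ is large, all nearby bumps push it back towards zero, so $F_j$ stays bounded. The error is a linear combination of fixed bumps, and the signs play no role in estimating it.

The second change is that the weights need not majorize $|\Delta_jf|$ at each scale. It is enough that they do so after summation over any interval of scales, up to a bounded error. The increments of a running maximum have this property, and their weighted sum telescopes.

Several ideas are borrowed. Stretching the good directions and correcting scale by scale are due to Bourgain and Brezis, as is the idea of singling out the scales that dominate their predecessors. The competition between the exponents $\kappa/p$ and $\min(1,\alpha)$ appears in [7]. Increments of a running maximum are familiar from Davis's martingale decomposition [9], and the disappearance of $q$ has a counterpart in the theory of capacities [1, Chapter 4]. The proof of (4.3) is the change of aperture argument of Fefferman and Stein [10]. The sign rule is a local version of the usual greedy way of keeping sums $\sum\pm a_j$ bounded.

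One case is not decided by our estimates.

**Open problem 1.3.** *Does Theorem 1.1 hold when $\kappa=p<d$?*

Section 2 fixes notation and Section 3 gives the construction. Sections 4, 5 and 6 contain one lemma each, and Section 7 concludes the proof of Theorem 1.1. Section 8 is needed only for Theorem 1.2.

The constants in $\lesssim$, and those denoted by $C$, may depend on $d$, the exponents and the fixed auxiliary functions. They never depend on $f$ or on the parameters $\sigma$ and $J$ below.

## 2. PRELIMINARIES

**2.1. The Triebel–Lizorkin spaces.** For $\Psi\in\mathcal S(\mathbb R^d)$ write $\Psi_j(x)=2^{jd}\Psi(2^jx)$. Fix a real radial $\Delta\in\mathcal S$ such that $\hat\Delta$ is supported in $\{1/2\le|\xi|\le2\}$ and $\sum_j\hat\Delta(2^{-j}\xi)=1$ for $\xi\neq0$. Put $\Delta_jf=\Delta_j*f$. For $s\in\mathbb R$ and $1\le q\le\infty$, the space $\dot F^{s,p}_q$ consists of the tempered distributions modulo polynomials for which

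$$\|f\|_{\dot F^{s,p}_q}=\big\|\,\|2^{sj}\Delta_jf\|_{\ell^q(j\in\mathbb Z)}\big\|_{L^p}<\infty.$$

This norm decreases as $q$ increases. The space is complete, and another choice of $\Delta$ gives an equivalent norm [14, Chapter 5].

**2.2. The maximal function.** Let $\mathcal Mh(x)$ be the supremum of the averages of $|h|$ over the axis-parallel rectangles containing $x$. It is dominated by the composition of $d$ one-dimensional Hardy–Littlewood maximal operators. Hence $\mathcal M$ is bounded on $L^r$ for $1<r<\infty$ [12, Chapter I].

For $\Psi\in\mathcal S$,

$$\int|\Psi_j(y-z)|\,|h(z)|\,dz\le C_\Psi\,\mathcal Mh(x)\qquad\text{if }|x-y|\le\sqrt d\,2^{-j}.\tag{2.1}$$

Indeed, $|\Psi_j(y-z)|\lesssim2^{jd}(1+2^j|x-z|)^{-d-1}$, and one sums over the cubes centered at $x$ with sides $2^{n-j}$, $n\ge0$.

## 3. THE APPROXIMATION OF $f$

We shall prove the following quantitative statement.

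**Proposition 3.1.** *Let $1\le\kappa\le d$ and $\sigma\ge1$ be integers, and let $0\le\theta<\min(1,\alpha)$. If $\|f\|_{\dot F^{\alpha,p}_\infty}\le1$, there is a function $F$ with*

$$\|F\|_{L^\infty}\lesssim\sigma,\qquad\|f-F\|_{\dot F^{\alpha,p}_1}\lesssim2^{\kappa\sigma/p},\qquad\sum_{i=1}^\kappa\|\partial_i(f-F)\|_{\dot F^{\alpha-1,p}_1}\lesssim2^{(\kappa/p-\theta)\sigma}.\tag{3.1}$$

To deduce Theorem 1.1, normalize $\|f\|_{\dot F^{\alpha,p}_q}=1$. The hypothesis $\kappa<\min(p,d)$ says that $\kappa/p<\min(1,\alpha)$. So we may choose $\theta>\kappa/p$, and then $\sigma$ so large that the sum in (3.1) is at most $\delta$. The first two estimates bound $F$ in $L^\infty$ and in $\dot F^{\alpha,p}_q$.

**Boxes.** Let $1\le\kappa\le d$ and $\sigma\ge0$. Denote by $\mathcal T_j$ the family of images of the half-open dyadic cubes of side $2^{-j}$ under the map

$$x\mapsto(2^\sigma x_1,\dots,2^\sigma x_\kappa,x_{\kappa+1},\dots,x_d).$$

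It is a partition of $\mathbb R^d$ that refines $\mathcal T_{j-1}$. Each $T\in\mathcal T_j$ is a union of $2^{\kappa\sigma}$ cubes of side $2^{-j}$. We write $x_T$ for the center of $T$, $RT$ for its concentric dilate by a factor $R$, and $T_j(x)$ for the box of $\mathcal T_j$ containing $x$.

For a function $\rho$, put $\rho_T=\rho\circ A_T^{-1}$, where $A_T$ is the affine map with positive diagonal linear part that takes $[0,1)^d$ onto $T$. For $T\in\mathcal T_j$,

$$\partial_i(\rho_T)=2^{j-\sigma}(\partial_i\rho)_T\quad(i\le\kappa),\qquad\partial_i(\rho_T)=2^{j}(\partial_i\rho)_T\quad(i>\kappa).\tag{3.2}$$

Fix $\zeta\in C_c^\infty((-1,2)^d)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[0,1]^d$. Then $\mathbf 1_T\le\zeta_T\le\mathbf 1_{3T}$.

A finite sequence $(\omega_j)$ of bounded nonnegative functions is called *adapted* if $\omega_j$ is constant on each $T\in\mathcal T_j$. We denote this constant by $\omega_T$.

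**The construction.** Let $\|f\|_{\dot F^{\alpha,p}_\infty}\le1$. Treating real and imaginary parts separately, we assume that $f$ is real. Fix $J\ge1$, which will tend to infinity in Section 7. Set $V_{-J-1}=0$ and, for $|j|\le J$,

$$V_j(x)=\max_{-J\le k\le j}\ 2^{\alpha k}\sup_{T_k(x)}|\Delta_kf|,\qquad\omega_j=\frac{2^{-\alpha j}}{1-2^{-\alpha}}\,(V_j-V_{j-1}).\tag{3.3}$$

With $f_j=\Delta_jf$ and $F_{-J-1}=0$, define successively, for $j=-J,\dots,J$,

$$g_j=\sum_{T\in\mathcal T_j}\operatorname{sgn}\big(F_{j-1}(x_T)\big)\,\omega_T\,\zeta_T,\qquad F_j=F_{j-1}+f_j-g_j,\tag{3.4}$$

where $\operatorname{sgn}0=0$. The function $F_J$ is our approximation of $f^J:=\sum_{|j|\le J}\Delta_jf$.

## 4. PROPERTIES OF $\omega_j$

**Lemma 4.1.** *The sequence $(\omega_j)$ in (3.3) is adapted. There is a constant $B\lesssim1$ such that, everywhere on $\mathbb R^d$,*

$$|f_j|+2^{-j}|\nabla f_j|+\omega_j\le B\qquad(|j|\le J),\tag{4.1}$$

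$$\sum_{m<j\le n}\big(|f_j|-\omega_j\big)\le B\qquad(-J\le m\le n\le J).\tag{4.2}$$

*Moreover,*

$$\Big\|\sum_j2^{\alpha j}\omega_j\Big\|_{L^p}\lesssim2^{\kappa\sigma/p}.\tag{4.3}$$

*Proof.* Choose $\Psi\in\mathcal S$ with $\hat\Psi=1$ on the support of $\hat\Delta$, so that $f_j=\Psi_j*f_j$. Let $H=C_\Psi\,\mathcal M\big(\sup_k2^{\alpha k}|\Delta_kf|\big)$. Then $\|H\|_{L^p}\lesssim1$, and (2.1) gives

$$2^{\alpha j}\sup_Q|f_j|\le\inf_QH\qquad\text{for every cube $Q$ of side }2^{-j}.\tag{4.4}$$

Since $\alpha p=d$, we have $|Q|^{1/p}=2^{-\alpha j}$. Thus (4.4) implies $|f_j|\le\|H\|_{L^p}\lesssim1$, and then $|\nabla f_j|=2^j|(\nabla\Psi)_j*f_j|\lesssim2^j$.

Put $b_j=2^{-\alpha j}V_j$. By (3.3),

$$|f_j|\le b_j\lesssim1,\qquad 0\le\omega_j=b_j+\frac{b_j-b_{j-1}}{2^\alpha-1}.$$

This proves (4.1). The sequence is adapted because $V_j$ and $V_{j-1}$ are constant on each box of $\mathcal T_j$. Also $|f_j|-\omega_j\le(b_{j-1}-b_j)/(2^\alpha-1)$, which telescopes to (4.2).

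The sum in (4.3) telescopes as well, and equals $V_J/(1-2^{-\alpha})$. For $t>0$, the set $\{V_J>t\}$ is the union of the boxes $T\in\mathcal T_j$, $|j|\le J$, for which $2^{\alpha j}\sup_T|f_j|>t$. By (4.4), we have $H>t$ on at least one of the $2^{\kappa\sigma}$ cubes that make up such a box. The maximal boxes of this family are disjoint, so

$$|\{V_J>t\}|\le2^{\kappa\sigma}|\{H>t\}|.$$

Integration against $pt^{p-1}dt$ gives $\|V_J\|_{L^p}\le2^{\kappa\sigma/p}\|H\|_{L^p}$. $\square$

## 5. ESTIMATING $F$

**Lemma 5.1.** *Let $(f_j)_{|j|\le J}$ be any real $C^1$ functions and $(\omega_j)_{|j|\le J}$ any adapted sequence satisfying (4.1) and (4.2) for some $B$. Then the functions defined by (3.4) satisfy $\|F_n\|_{L^\infty}\lesssim(\sigma+1)B$ for all $|n|\le J$.*

*Proof.* Each point lies in at most $3^d$ of the boxes $3T$, $T\in\mathcal T_k$. Whatever the signs in (3.4) are, (3.2) and (4.1) therefore give

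$$|f_k-g_k|\le CB,\qquad|\nabla(f_k-g_k)|\le CB\,2^k.$$

If $T\in\mathcal T_j$ and $x\in3T$, then $|x-x_T|\lesssim2^{\sigma-j}$. Hence, with a larger $C$,

$$|F_{j-1}(x)-F_{j-1}(x_T)|\le CB\sum_{k<j}\min(1,2^{k+\sigma-j})=CB(\sigma+1)=:L.$$

So if $F_{j-1}(x)>L$, every bump in $g_j$ that does not vanish at $x$ has the sign $+1$. Since $\zeta_{T_j(x)}(x)=1$,

$$F_{j-1}(x)>L\quad\Longrightarrow\quad g_j(x)\ge\omega_j(x).\tag{5.1}$$

Suppose that $F_n(x)>L$. Let $m\ge-J$ be the least index such that $F_j(x)>L$ for all $m\le j\le n$. Then $F_{m-1}(x)\le L$, so $F_m(x)\le L+CB$. By (5.1) and (4.2),

$$F_n(x)\le F_m(x)+\sum_{m<j\le n}\big(|f_j(x)|-\omega_j(x)\big)\le L+CB+B.$$

Replacing every $f_j$ by $-f_j$ changes $F_n$ into $-F_n$, which gives the lower bound. $\square$

## 6. ESTIMATING $f-F$

The error $f^J-F_J=\sum_jg_j$ is a sum of bumps. The next lemma is the usual estimate for such sums, with the dependence on $\sigma$ made explicit.

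**Lemma 6.1.** *Let $\rho\in C_c^\infty(\mathbb R^d)$ and $0\le\theta<\min(1,\alpha)$. Let $(\omega_j)$ be adapted, let $|c_T|\le\omega_T$, and put*

$$g=\sum_j\sum_{T\in\mathcal T_j}c_T\rho_T,\qquad\Omega=\Big\|\sum_j2^{\alpha j}\omega_j\Big\|_{L^p}.$$

*Then, with constants that depend on $\rho$ but not otherwise on $\sigma$,*

$$\|g\|_{\dot F^{\alpha,p}_1}\lesssim\Omega,\qquad\|\partial_ig\|_{\dot F^{\alpha-1,p}_1}\lesssim2^{-\theta\sigma}\,\Omega\quad(i\le\kappa).$$

*Proof.* Fix $R\ge1$, depending only on $\rho$, such that each $\rho_T$ is supported in $RT$. Let $h\ge0$ with $\|h\|_{L^{p'}}\le1$, and put $h^*=\mathcal M\mathcal Mh$. If $\Psi\in\mathcal S$ and $|u|\le\mathbf 1_{RT}$, then Fubini's theorem and (2.1) give, for every $k\in\mathbb Z$,

$$\int|\Psi_k*u|\,h\lesssim\int_{RT}\mathcal Mh\le R^d\int_Th^*.\tag{6.1}$$

Take an even integer $N>\alpha$ and let $\mathcal L=(\partial_1^2+\dots+\partial_d^2)^{N/2}$. As $\hat\Delta$ vanishes near $0$, we can write $\Delta=\mathcal L\Psi$ with $\Psi\in\mathcal S$. Then

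$$\Delta_k*\rho_T=2^{-Nk}\,\Psi_k*\mathcal L(\rho_T).\tag{6.2}$$

For $T\in\mathcal T_j$ we have $|\mathcal L(\rho_T)|\lesssim2^{Nj}\mathbf 1_{RT}$. Applying (6.1) to each side of (6.2), we obtain

$$\int|\Delta_k\rho_T|\,h\lesssim\min(1,2^{N(j-k)})\int_Th^*.\tag{6.3}$$

Now let $i\le\kappa$. In either convolution in (6.2), the derivative $\partial_i$ may be placed on the kernel, which produces a factor $2^k$, or on the bump, which produces $2^{j-\sigma}$ by (3.2). So (6.3) holds for $\partial_i(\rho_T)$ with the additional factor

$$\min(2^k,2^{j-\sigma})\le2^k\,2^{\theta(j-k-\sigma)}.$$

Since $0<\alpha-\theta<N$,

$$\sum_{k\in\mathbb Z}2^{\alpha k}\,2^{\theta(j-k)}\min(1,2^{N(j-k)})\lesssim2^{\alpha j}.\tag{6.4}$$

Summing over $k$, $j$ and $T$, we find

$$\int h\sum_k2^{(\alpha-1)k}|\Delta_k\partial_ig|\lesssim2^{-\theta\sigma}\sum_j\sum_{T\in\mathcal T_j}2^{\alpha j}\omega_T\int_Th^*=2^{-\theta\sigma}\int h^*\sum_j2^{\alpha j}\omega_j\lesssim2^{-\theta\sigma}\Omega,$$

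because $\|h^*\|_{L^{p'}}\lesssim1$. The supremum over $h$ gives the second estimate. The first follows in the same way from (6.3) itself and (6.4) with $\theta=0$. $\square$

## 7. COMPLETION OF THE PROOF OF PROPOSITION 3.1

Lemmas 4.1 and 5.1 give $\|F_J\|_{L^\infty}\lesssim\sigma$. Lemma 6.1 applies to $f^J-F_J=\sum_jg_j$ with $\rho=\zeta$, and $\Omega\lesssim2^{\kappa\sigma/p}$ by (4.3). Thus (3.1) holds for the pair $(f^J,F_J)$, uniformly in $J$.

Along a subsequence $J\to\infty$, the functions $F_J$ converge weakly* in $L^\infty$ to some $F$ with $\|F\|_{L^\infty}\lesssim\sigma$. For $J>|k|$ we have $\Delta_kf^J=\Delta_kf$. Hence $\Delta_k(f^J-F_J)$ and its first derivatives converge pointwise to $\Delta_k(f-F)$ and its first derivatives. Fatou's lemma gives (3.1) for $(f,F)$. This proves Proposition 3.1, and with it Theorem 1.1. $\square$

**Remark 7.1.** The hypothesis of Theorem 1.1 cannot be weakened to $\kappa<d$. Take $p=q=2$, $\kappa=3<d$ and $\hat f=|\xi|^{-d}\mathbf 1_{\{1<|\xi|<2^n\}}$. Then $\|f\|_{\dot F^{\alpha,2}_2}\simeq n^{1/2}$ and $f(0)\simeq n$. The operator $S=\sum_{j=0}^n\Delta_j$ fixes $f$. It is bounded on $L^\infty$ uniformly in $n$, since its kernel is a difference of two dilates of one Schwartz function.

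Write $\xi'=(\xi_1,\xi_2,\xi_3)$. As $|\xi'|^{-2}$ is integrable on the unit sphere, the Cauchy–Schwarz inequality gives

$$|Su(0)|\lesssim\Big(\int_{1/2<|\xi|<2^{n+1}}\frac{d\xi}{|\xi'|^{2}|\xi|^{d-2}}\Big)^{1/2}\big\||\xi'||\xi|^{\alpha-1}\hat u\big\|_{L^2}\lesssim n^{1/2}\sum_{i=1}^3\|\partial_iu\|_{\dot F^{\alpha-1,2}_2}.$$

If $F$ were as in Theorem 1.1, the identity $f(0)=SF(0)+S(f-F)(0)$ would give $n\lesssim C_\delta n^{1/2}+\delta n$. This is false for small $\delta$ and large $n$.

## 8. SOLVING HODGE SYSTEMS

In this section $1<q<\infty$. We use one more standard fact [14, Chapter 5]: a Fourier multiplier that is smooth away from $0$ and homogeneous of degree $m$ maps $\dot F^{s,p}_q$ boundedly into $\dot F^{s-m,p}_q$.

**Proposition 8.1.** *Let $1\le l\le d-1$ and $\delta>0$. For every $l$-form $\lambda$ with coefficients in $\dot F^{\alpha,p}_q$, there is an $l$-form $\beta$ with*

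$$\|d(\lambda-\beta)\|_{\dot F^{\alpha-1,p}_q}\le\delta\|\lambda\|_{\dot F^{\alpha,p}_q},\qquad\|\beta\|_{L^\infty}+\|\beta\|_{\dot F^{\alpha,p}_q}\le C_\delta\|\lambda\|_{\dot F^{\alpha,p}_q}.$$

In the range $l>d-p$ of [7], this is immediate from Theorem 1.1, because the exterior derivative differentiates each coefficient in only $d-l$ directions. The following argument covers all degrees.

*Proof.* Every $l$-form is a sum of terms $(f\,dx_i)\wedge dx_I$, and the exterior derivative commutes with right multiplication by $dx_I$. After permuting coordinates, it therefore suffices to treat $\lambda=f\,dx_d$, with $f$ real and $\|f\|_{\dot F^{\alpha,p}_q}=1$.

Run the construction of Section 3 with $\kappa=d-1$ and $\sigma\ge1$. The three lemmas do not require $\kappa<p$, so

$$f^J=F_J+g,\qquad\|F_J\|_{L^\infty}\lesssim\sigma,\qquad g=\sum_j\sum_{T\in\mathcal T_j}c_T\zeta_T,\qquad|c_T|\le\omega_T.$$

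**Step 1: removing an exact form.** Fix $\chi\in C_c^\infty((-3,3))$ equal to $1$ on $[-2,2]$. For $y=(y',y_d)$, set

$$Z(y)=\int_{-\infty}^{y_d}\zeta(y',t)\,dt,\qquad\eta(y)=\chi(2^{-\sigma}y_d)Z(y),$$

$$\rho^i=-2^{-\sigma}\partial_i\eta\quad(i<d),\qquad\rho^d=\zeta-\partial_d\eta=-2^{-\sigma}\chi'(2^{-\sigma}y_d)Z.$$

The functions $\eta$ and $\rho^i$ are supported in $(-1,2)^{d-1}\times(-1,3\cdot2^\sigma)$, and $|\rho^i|+|\nabla\rho^i|\lesssim2^{-\sigma}$. By (3.2), for $T\in\mathcal T_j$,

$$\zeta_T\,dx_d=2^{-j}d(\eta_T)+\sum_{i=1}^d\rho^i_T\,dx_i.$$

Put $r^i_j=\sum_{T\in\mathcal T_j}c_T\rho^i_T$ and $r^i=\sum_jr^i_j$. All these sums are locally finite, so

$$d\Big(g\,dx_d-\sum_ir^i\,dx_i\Big)=0.\tag{8.1}$$

By Lemma 6.1 and (4.3), the $\dot F^{\alpha,p}_1$ norms of $g$ and $r^i$ are at most a constant $C_\sigma$ independent of $f$ and $J$.

**Step 2: correcting the remainder with cubes.** Let $\mathcal P_j$ be the family of dyadic cubes of side $2^{\sigma-j}$. Each is a stack of $2^\sigma$ boxes of $\mathcal T_j$. If $T\in\mathcal T_j$ and the support of $\rho^i_T$ meets $P\in\mathcal P_j$, then $T\subset7P$. Hence, on $P$,

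$$|r^i_j|+2^{-j}|\nabla r^i_j|\le C2^{-\sigma}\sum_{T\in\mathcal T_j,\ T\subset7P}\omega_T=\frac C{|P|}\int_{7P}\omega_j=:\tilde\omega_P.\tag{8.2}$$

Let $\tilde\omega_j=\sum_{P\in\mathcal P_j}\tilde\omega_P\mathbf 1_P$. Then $\tilde\omega_j\lesssim1$ by (4.1). For $h\ge0$, the average of $h$ over $P$ is at most $7^d\inf_{7P}\mathcal Mh$, so $\int\tilde\omega_jh\lesssim\int\omega_j\,\mathcal Mh$. By duality and (4.3),

$$\Big\|\sum_j2^{\alpha j}\tilde\omega_j\Big\|_{L^p}\lesssim2^{(d-1)\sigma/p}.\tag{8.3}$$

The families $\mathcal P_j$ form the grid of Section 3 with $\kappa=d$. By (8.2), Lemma 5.1 applies on this grid to $(r^i_j)_j$ and $(\tilde\omega_j)_j$, with $B\lesssim1$. It provides signs $\varepsilon^i_P\in\{-1,0,1\}$ such that

$$s^i=\sum_j\sum_{P\in\mathcal P_j}\varepsilon^i_P\,\tilde\omega_P\,\zeta_P\qquad\text{satisfies}\qquad\|r^i-s^i\|_{L^\infty}\lesssim\sigma.$$

But $\mathcal P_j$ is also generation $j-\sigma$ of the unstretched dyadic grid. Lemma 6.1 on that grid, together with (8.3), gives

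$$\|s^i\|_{\dot F^{\alpha,p}_1}\lesssim\Big\|\sum_j2^{\alpha(j-\sigma)}\tilde\omega_j\Big\|_{L^p}\lesssim2^{-d\sigma/p}\,2^{(d-1)\sigma/p}=2^{-\sigma/p}.$$

**Step 3: conclusion.** Let $\beta_J=F_J\,dx_d+\sum_i(r^i-s^i)\,dx_i$. By (8.1), we have $d(f^Jdx_d-\beta_J)=d\big(\sum_is^i\,dx_i\big)$. Therefore, after enlarging $C_\sigma$,

$$\|\beta_J\|_{L^\infty}\lesssim\sigma,\qquad\|f^Jdx_d-\beta_J\|_{\dot F^{\alpha,p}_q}\le C_\sigma,\qquad\|d(f^Jdx_d-\beta_J)\|_{\dot F^{\alpha-1,p}_q}\lesssim2^{-\sigma/p}.$$

Choose $\sigma$ large in terms of $\delta$, and let $J\to\infty$ as in Section 7. $\square$

*Proof of Theorem 1.2.* We use the iteration of [5, 7]. Let $d^*$ be the codifferential and $|D|^2=dd^*+d^*d$ the positive Laplacian. The form $\lambda=d^*|D|^{-2}d\varphi$ satisfies $d\lambda=d\varphi$ and $\|\lambda\|_{\dot F^{\alpha,p}_q}\lesssim\|d\varphi\|_{\dot F^{\alpha-1,p}_q}$. Proposition 8.1, with a fixed small $\delta$, gives a form $\beta=\beta(\varphi)$ such that

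$$\|d(\varphi-\beta)\|_{\dot F^{\alpha-1,p}_q}\le\tfrac12\|d\varphi\|_{\dot F^{\alpha-1,p}_q},\qquad\|\beta\|_{L^\infty}+\|\beta\|_{\dot F^{\alpha,p}_q}\lesssim\|d\varphi\|_{\dot F^{\alpha-1,p}_q}.$$

Set $\varphi_0=\varphi$ and $\varphi_{n+1}=\varphi_n-\beta(\varphi_n)$. Then $\|d\varphi_n\|_{\dot F^{\alpha-1,p}_q}\le2^{-n}\|d\varphi\|_{\dot F^{\alpha-1,p}_q}$. The series $\psi=\sum_{n\ge0}\beta(\varphi_n)$ thus converges in $L^\infty$ and in $\dot F^{\alpha,p}_q$, obeys the required bound, and satisfies $d\psi=d\varphi$. $\square$
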